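\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{Differentials on torus bundles:\\
Jaczewski's theorem without Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A lattice $\Lambda$ of divisors on a smooth projective variety $X$
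  determines an extension $\cR_\Lambda$ of a trivial bundle by
  $\Omega_X$. K\k{e}dzierski and Wi\'sniewski proved, by means of Cox
  rings, that $X$ is toric if $\Lambda$ contains an ample divisor and
  $\cR_\Lambda$ is a sum of line bundles from $\Lambda$. We give a
  short direct proof. The splitting is a coframe on a torus bundle over
  $X$, and the values of this coframe on an Euler vector field embed
  the bundle as an open subset of an affine space. The argument needs
  only a divisor with non-zero top self-intersection in place of an
  ample one. It also shows that $X$ is toric whenever its potential
  sheaf is a sum of line bundles, with no assumption on the cohomology
  of $\cO_X$.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification.}
Primary 14M25; Secondary 14F10, 32M25.\\
\emph{Key words.} Euler sequence, torus bundle, Cartan's formula,
toric varieties.}

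\section{Part I, preliminaries}

\subsection{Euler extensions}\label{EulerSection}

Throughout, $X$ is a smooth connected complex projective variety of
dimension $n\geq 1$. A linear subspace $V\subseteq\rH^1(X,\Omega_X)$
determines the generalized Euler sequence
\begin{equation}\label{Euler}
  0\lra\Omega_X\lra\cR_V\lra V\otimes\cO_X\lra 0,
\end{equation}
the extension whose connecting map $V\to\rH^1(X,\Omega_X)$ is the
inclusion. By the long exact sequence of cohomology,
\begin{equation}\label{TwoZeros}
  \text{the maps}\quad \rH^0(X,\cR_V)\to V\quad\text{and}\quad
  V\to\rH^1(X,\cR_V)\quad\text{are zero.}
\end{equation}
For $V=\rH^1(X,\Omega_X)$ we write $\cR_X$. Its dual is Jaczewski's
\emph{potential sheaf}.

A \emph{lattice of divisors} is a group $\Lambda\simeq\bZ^r$ of Cartier
divisors on which $c_1$ is injective. The divisor given by
$\lambda\in\Lambda$ is written $D_\lambda$. Chern classes are rational,
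so $c_1$ embeds $\Lambda_\bC=\Lambda\otimes\bC$ in $\rH^1(X,\Omega_X)$.
Taking $V=\Lambda_\bC$ we get a vector bundle $\cR_\Lambda$ of rank
$N=n+r$.

\subsection{Theorems of Jaczewski and of K\k{e}dzierski and Wi\'sniewski}

On a smooth complete toric variety, $\cR_X$ is the direct sum of the
ideal sheaves of the invariant prime divisors, by Batyrev and Melnikov
\cite{BM}. Jaczewski \cite[Thm.~3.1]{J} proved a converse, in which the
summands are assumed to be the ideal sheaves of the components of a
simple normal crossing divisor. In the main theorem of K\k{e}dzierski
and Wi\'sniewski \cite[Thm.~2.8]{KW} no such divisor is given in advance.

\begin{theorem}\label{KWThm}
  Let $\Lambda$ be a lattice of divisors on $X$ containing an ample
  divisor. Assume that
  $\cR_\Lambda\simeq\bigoplus_{i=1}^N\cO_X(-D_{\lambda_i})$ with
  $\lambda_i\in\Lambda$. Then $X$ is toric, the map $\Lambda\to\Pic X$
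  is an isomorphism, and the invariant prime divisors of $X$ can be
  listed as $Z_1,\dots,Z_N$ with $Z_i\sim D_{\lambda_i}$.
\end{theorem}

The proof in \cite{KW} has three stages. First, the Cox ring of
$\Lambda$ is shown to have $N$ generators and hence, by its dimension,
to be a polynomial ring. Next comes a characterization of toric
varieties by such rings, \cite[Thm.~1.5]{KW}, which uses a linearization
theorem, results on torus quotients and a comparison of fans. (Achinger
\cite[Sect.~2]{Ac} outlines a shorter way from the polynomial ring to
the toric structure.) Finally, the summands are identified by \cite{BM}
and the Krull--Schmidt theorem.

The proof in Part II uses none of these steps. Its tools are Cartan's
formula and flows of vector fields, and all three conclusions are read
off from one open embedding. Only the translation of the hypothesis,
which we recall next, and the definition of the coordinate functions are
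shared with \cite{KW}.

\subsection{The torus bundle of a lattice}\label{BundleSection}

Choose an open covering $(U_a)$ of $X$ and equations $f_a^\lambda$ of
$D_\lambda$ on $U_a$, multiplicative in $\lambda$, and put
$g_{ab}^\lambda=f_b^\lambda/f_a^\lambda$. Let $\bT=\Hom(\Lambda,\bC^*)$,
and let $t_a^\lambda$ be the character $\lambda$, viewed as a function
on $U_a\times\bT$. Glueing these products by
$t_a^\lambda=g_{ab}^\lambda t_b^\lambda$ gives a principal $\bT$-bundle
$\pi:Y\to X$. The variety $Y$ is smooth and irreducible of dimension $N$.

A function or a form $\alpha$ on $Y$ has \emph{weight} $\lambda$ if
$t^*\alpha=t(\lambda)\alpha$ for all $t\in\bT$. A regular function of
weight $\lambda$ is locally $s_at_a^\lambda$, where $s_a\in\cO_X(U_a)$
and $s_b=g_{ab}^\lambda s_a$. So it is the same thing as a section of
$\cO_X(D_\lambda)$. A \emph{coframe} is a list of regular $1$-forms which
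is a basis of every cotangent space.

The following description goes back to Atiyah \cite{At}; see also
\cite[Sect.~2.1]{KPSW} and \cite[Lemma~2.1]{KW}.

\begin{lemma}\label{Coframe}
  The sheaf on $X$ of $\bT$-invariant $1$-forms on $Y$ is $\cR_\Lambda$.
  If $\cR_\Lambda\simeq\bigoplus_i\cO_X(-D_{\lambda_i})$, then $Y$ has a
  coframe $\theta_1,\dots,\theta_N$ with $\theta_i$ of weight
  $\lambda_i$.
\end{lemma}

\begin{proof}
  Over $U_a$ the sheaf of invariant forms is
  $\Omega_X\oplus(\Lambda_\bC\otimes\cO_X)$, with $\lambda$ standing for
  $d\log t_a^\lambda$. These splittings differ by
  $d\log t_a^\lambda-d\log t_b^\lambda=d\log g_{ab}^\lambda$. This
  cocycle represents $c_1(D_\lambda)$, up to a universal non-zero factor
  which does not affect the middle term of \eqref{Euler}. The first
  claim follows.

  Let $\rho_{i,a}$ be the invariant form corresponding to the generator
  $f_a^{\lambda_i}$ of the $i$-th summand. Then
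  $\rho_{1,a},\dots,\rho_{N,a}$ is a coframe on $\pi^{-1}(U_a)$ and
  $\rho_{i,b}=g_{ab}^{\lambda_i}\rho_{i,a}$. So the forms
  $t_a^{\lambda_i}\rho_{i,a}$ glue to the required $\theta_i$.
\end{proof}

\subsection{Degree and the Euler vector field}\label{DegreeSection}

Fix an ample divisor $A$ on $X$, not necessarily in $\Lambda$, and put
$\deg\cL=\cL\cdot A^{n-1}$ and $\deg\lambda=\deg\cO_X(D_\lambda)$. A line
bundle with a non-zero section is trivial or has positive degree. In
particular, the weight of a non-zero regular function on $Y$, when it
has one, is of non-negative degree.

The linear form $\deg:\Lambda\to\bZ$ is a one-parameter subgroup of
$\bT$. Its generator is a $\bT$-invariant regular vector field $E$ on
$Y$. For a form $\alpha$ of weight $\lambda$, Cartan's formula for the
Lie derivative along $E$ reads
\begin{equation}\label{Cartan}
  (\deg\lambda)\,\alpha=d(\iota_E\alpha)+\iota_E\,d\alpha .
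\end{equation}

\section{Part II, results}

\subsection{Degrees of the summands}

The ample divisor in $\Lambda$ is needed only for the next lemma. The
rank count which ends its proof is of the Baum--Bott type; compare
\cite[Lemma~3.1]{B}.

\begin{lemma}\label{Negative}
  Suppose that $V$ contains a class $\omega$ with $\omega^n\neq 0$ in
  $\rH^n(X,\Omega_X^n)$. Then every line bundle $\cL$ which is a direct
  summand of $\cR_V$ has negative degree.
\end{lemma}

\begin{proof}
  Assume that $\deg\cL\geq 0$. If the map $\cL\to V\otimes\cO_X$ were
  non-zero, then $\cL^{-1}$ would have a non-zero section, so $\cL$ would
  be trivial. Its generator would be a section of $\cR_V$ with non-zero
  image in $V$, contrary to \eqref{TwoZeros}. Hence
  $\cL\subseteq\Omega_X$, and the projection $\cR_V\to\cL$ restricts to a
  surjection $\Omega_X\to\cL$. Its kernel $\cF$ is a vector bundle of
  rank $n-1$.

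  By \eqref{TwoZeros}, $\omega$ maps to zero in $\rH^1(X,\cR_V)$, hence
  in $\rH^1(X,\cL)$. So $\omega$ comes from $\rH^1(X,\cF)$, and
  $\omega^n$ comes from $\rH^n(X,\bigwedge^n\cF)=0$, a contradiction.
\end{proof}

\subsection{Coordinates on the torus bundle}

The functions $x_i$ below appear in \cite[Sect.~2.3]{KW} as generators of
the Cox ring. We compute their differentials instead, using
\eqref{Cartan} as in the Poincar\'e lemma for graded rings. The outcome
is a relative of the graded case of the Zariski--Lipman problem
\cite{H,P}, but no finitely generated ring is involved.

\begin{lemma}\label{Etale}
  Let $\theta_1,\dots,\theta_N$ be a coframe on $Y$, with $\theta_i$ of
  weight $\lambda_i$ and $m_i=\deg\lambda_i>0$. Then the function
  $x_i=\iota_E\theta_i$ has weight $\lambda_i$, and the morphism
  $x=(x_1,\dots,x_N):Y\to\bC^N$ is \'etale.
\end{lemma}

\begin{proof}
  The first claim holds because $E$ is invariant. Number the forms so
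  that $m_1\leq\dots\leq m_N$ and write
  $d\theta_i=\sum_{j<k}c_{ijk}\,\theta_j\wedge\theta_k$. The regular
  function $c_{ijk}$ has weight $\lambda_i-\lambda_j-\lambda_k$. If it is
  non-zero, then $m_j+m_k\leq m_i$, which forces $j,k<i$. Thus
  \eqref{Cartan} gives
  \[
    dx_i=m_i\theta_i-\sum_{j<k<i}c_{ijk}\,(x_j\theta_k-x_k\theta_j).
  \]
  This system is triangular, so
  $dx_1\wedge\dots\wedge dx_N=m_1\cdots m_N\,
  \theta_1\wedge\dots\wedge\theta_N$ vanishes nowhere.
\end{proof}

\subsection{The torus action}

Let $G=(\bC^*)^N$ act on $\bC^N$ coordinatewise. We lift this action to
$Y$. Recovering a torus from logarithmic vector fields is in the spirit
of \cite{J}; see also \cite{W}.

\begin{lemma}\label{Embedding}
  Let $x:Y\to\bC^N$ be an \'etale morphism whose components $x_i$ have
  weights $\lambda_i\neq 0$. Then $x$ is an open embedding. Its image is
  $G$-invariant, contains $G$ and meets every coordinate hyperplane.
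\end{lemma}

\begin{proof}
  We use the classical topology. Each $x_i$ vanishes somewhere, being a
  section of a non-trivial line bundle on $X$.

  Let $\xi_i$ be the lift to $Y$ of the vector field
  $z_i\,\partial/\partial z_i$ on $\bC^N$. The $\xi_i$ commute. They are
  $\bT$-invariant, because $x$ is equivariant for a diagonal action of
  $\bT$. They are therefore complete: as $X$ is compact, $Y=\bT\cdot K$
  for a compact set $K$, and a disc of complex times for which a flow is
  defined on $K$ serves for all of $Y$. So they integrate to an action of
  the additive group $\bC^N$ on $Y$ with
  \[
    x(u\cdot y)=\bigl(e^{u_1}x_1(y),\dots,e^{u_N}x_N(y)\bigr).
  \]
  Let $\sigma_i$ be the flow of $\xi_i$ at time $2\pi\sqrt{-1}$. Since
  $x\circ\sigma_i=x$ and $x$ is locally injective, the fixed locus of
  $\sigma_i$ is open as well as closed. It contains the non-empty set
  $\{x_i=0\}$, on which $\xi_i$ vanishes. Hence $\sigma_i$ is the
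  identity. Thus $G$ acts on $Y$, and $x$ is $G$-equivariant.

  The action identifies $x^{-1}(G)$ with $G\times x^{-1}(1,\dots,1)$. But
  $x^{-1}(G)$ is non-empty and Zariski open in $Y$, hence connected, so
  the discrete set $x^{-1}(1,\dots,1)$ is one point. Therefore every
  point of $G$ has exactly one preimage. If two distinct points of $Y$
  had the same image, then the images of disjoint neighbourhoods of them
  would share a non-empty open set, and hence a point of $G$. So $x$ is
  injective and, being \'etale, it is an open embedding of algebraic
  varieties.
\end{proof}

\subsection{The splitting theorem}

We can now prove Theorem \ref{KWThm} under a weaker hypothesis.

\begin{theorem}\label{Main}
  Let $\Lambda$ be a lattice of divisors on $X$ containing a divisor $D$
  with $D^n\neq 0$, for instance an ample one. If
  $\cR_\Lambda\simeq\bigoplus_{i=1}^N\cO_X(-D_{\lambda_i})$ with
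  $\lambda_i\in\Lambda$, then all conclusions of Theorem \ref{KWThm}
  hold.
\end{theorem}

\begin{proof}
  Lemma \ref{Negative}, with $\omega=c_1(D)$, gives $\deg\lambda_i>0$ for
  all $i$. By Lemmas \ref{Coframe}, \ref{Etale} and \ref{Embedding} we
  may regard $Y$ as a $G$-invariant Zariski open subset of $\bC^N$ which
  contains $G$ and meets all coordinate hyperplanes. The torus $\bT$ acts
  through $(\lambda_1,\dots,\lambda_N):\bT\to G$, and this map is
  injective since the action is free. So the torus $G/\bT$ is an open
  subset of $X=Y/\bT$, and its action on itself extends algebraically to
  $X$. That is, $X$ is toric.

  Let $Z_i\sim D_{\lambda_i}$ be the zero divisor of the section $x_i$.
  Then $\pi^*Z_i$ is the intersection of $Y$ with the $i$-th coordinate
  hyperplane, so $Z_1,\dots,Z_N$ are distinct prime divisors. Their union
  is the complement of the open orbit, so they are exactly the invariant
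  prime divisors. They generate $\Pic X$, because $\Pic(G/\bT)=0$. Hence
  the injection $\Lambda\to\Pic X$ is onto.
\end{proof}

Projectivity served in this proof only to define the degree. If $X$ is
smooth and complete, one can take degrees after pulling back to a
projective birational model, given by Chow's lemma. So the theorem holds
for such $X$ too, provided that $\Lambda_\bC$ embeds in
$\rH^1(X,\Omega_X)$ and $c_1(D)^n\neq 0$. The hypothesis on $D$ cannot be
omitted. On the product of $\bP^1$ and an elliptic curve, with $\Lambda$
generated by the pull-back of a point of $\bP^1$, we have
$\cR_\Lambda\simeq\cO(-1)^{\oplus 2}\oplus\cO$.

\medskip

The last statement was proved in \cite[Cor.~2.9]{KW} under the assumption
$\rH^1(X,\cO_X)=\rH^2(X,\cO_X)=0$, which Lemma \ref{Negative} shows to be
automatic. As in \cite{KW}, torsion in $\Pic X$ is excluded by looking at
\'etale covers.

\begin{corollary}
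  A smooth projective variety $X$ whose potential sheaf is a direct sum
  of line bundles is toric.
\end{corollary}

\begin{proof}
  By Lemma \ref{Negative}, applied to an ample class, the summands of
  $\cR_X$ have negative degree. Let $f:X'\to X$ be a connected finite
  \'etale cover. For $p>0$ the bundle $\Omega^p_{X'}=f^*\Omega_X^p$ embeds
  in $f^*\bigwedge^p\cR_X$, a sum of line bundles of negative degree with
  respect to $f^*A$. So it has no non-zero section, and
  $\rH^p(X',\cO_{X'})=0$ by Hodge symmetry. This applies to $X$ itself as
  well. By Riemann--Roch,
  \[
    1=\chi(\cO_{X'})=\deg f\cdot\chi(\cO_X)=\deg f .
  \]
  A line bundle of order $m$ defines a connected \'etale cover of degree
  $m$, so $\Pic X$ has no torsion.

  Since $\rH^1(X,\cO_X)=\rH^2(X,\cO_X)=0$, we have $\Pic X=\rH^2(X,\bZ)$
  and $\Pic X\otimes\bC=\rH^1(X,\Omega_X)$. Divisors representing a basis
  of $\Pic X$ therefore span a lattice $\Lambda$ with
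  $\cR_\Lambda=\cR_X$, and Theorem \ref{Main} applies to it.
\end{proof}

\end{document}
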